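\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\num}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip\noindent{\bf {\em Proof.}} }

\begin{document}

\title{Bi-free Cumulants from a Diagonal Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's theorem on the existence and uniqueness of bi-free cumulants, and hence of the bi-free central limit theorem. Every two-faced distribution has a canonical model on a free algebra, and a diagonal map shows that the parameters of this model add under bi-free convolution.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
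\label{sec0}

Bi-freeness, introduced by Voiculescu in \cite{V14}, is the independence exhibited by left and right operators acting together on a free product of vector spaces. The basic theorem of that paper (\cite{V14}, 5.7) says that addition of bi-free families is linearized by a unique system of normalized homogeneous polynomials in the moments, the bi-free cumulants. The description of the central limit distributions and the central limit theorem (\cite{V14}, 7.4 and 7.9) rest on it. We prove these three results in full generality, starting from the definition of bi-freeness.

To an arbitrary function $\kappa$ on words we attach left and right operators on a free algebra. Their moment at a word $w$ is $\kappa(w)$ plus a polynomial in the values of $\kappa$ at shorter words, so every distribution comes from exactly one $\kappa$. A free product of free algebras is again a free algebra, and the substitution $e \mapsto e'+e''$ on generators intertwines the operators for $\kappa'+\kappa''$ with the bi-free sum of those for $\kappa'$ and $\kappa''$. Thus the numbers $\kappa(w)$ are the cumulants.

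The earlier proofs known to us begin with the mixed moments of arbitrary bi-free families. In \cite{V14} these are shown to be given by universal polynomials, convolution is made into an algebraic group law, and the exponential map of the group is inverted. Charlesworth, Nelson and Skoufranis \cite{CNS} compute the mixed moments by shaded diagrams and use M\"obius inversion to reach the cumulants proposed by Mastnak and Nica \cite{MN}. There are also general constructions of cumulants for non-commutative independences (\cite{L}, \cite{HS}, \cite{MS}). To obtain the theorem by these methods one must first know that the bi-free product is associative and is given by universal polynomials. The proof below uses no formula for mixed moments, no associativity, no Lie theory or interpolation of convolution powers, and no non-crossing combinatorics. Their place is taken by the one-line identity \eqref{eq:diag}.

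The ingredients have a history. Proving additivity by means of a canonical operator is Voiculescu's method for the $R$-transform (\cite{V86}; see \cite{N} for several variables). The left and right versions of those operators, studied in \cite{MN}, do not yield all two-faced distributions, and the model in \cite{CNS} which does yield them is built from the diagram calculus. We use instead sums of creation, annihilation, gauge and scalar operators. These come from the theory of free white noise \cite{GSS}, and algebraic one-sided versions occur in \cite{A}. Gu, Huang and Mingo \cite{GHM} and Gao \cite{G} use their two-sided Hilbert space versions to study infinitely divisible distributions, with the theory of bi-free cumulants already at hand. Normalized diagonal embeddings, for identically distributed summands, occur in \cite{V14}, 7.4 and in \cite{G}, Lemma~3.2. Our contribution is the observation that, once positivity is dropped, such two-sided operators realize every distribution and the diagonal map handles arbitrary summands, so that together they prove the existence theorem.

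Section~\ref{sec1} recalls the definition of bi-freeness and checks that it does not depend on the representations chosen. Section~\ref{sec2} contains the proof of the theorem on cumulants. The central limit results are deduced in Section~\ref{sec3}. Section~\ref{sec4} is a supplement, not needed for the rest, in which the same model gives a short proof of the main theorem of \cite{CNS}.

\section{Preliminaries on Models and Free Products}
\label{sec1}

\noindent
{\bf 1.1.} Fix disjoint sets $I$ and $J$ of left and right letters and put $K = I \coprod J$. Let $W$ be the set of non-empty words in $K$, and let $|w|$ be the length of $w$. If $w = a_1\dots a_n$ and $\emptyset \ne B = \{k_1<\dots<k_r\} \subset \{1,\dots,n\}$, we call $w_B = a_{k_1}\dots a_{k_r}$ a {\em subword} of $w$.

Let $(\A,\varphi)$ be a unital complex algebra with a linear functional such that $\varphi(1)=1$. A {\em two-faced family} is a family $z = (z_a)_{a\in K}$ in $\A$. Its {\em distribution} is the function
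\[
\mu_z(a_1\dots a_n) = \varphi(z_{a_1}\dots z_{a_n})
\]
on $W$, which we also view as a unital functional on the free algebra $\C\langle K\rangle$.

\num{1.2.} A {\em model} is a vector space $\X = \C\xi \oplus \X^{\circ}$, with specified state vector $\xi \ne 0$ and complement $\X^\circ$, together with linear operators $(T_a)_{a\in K}$ on $\X$. The expectation of an operator $T$ is the coefficient of $\xi$ in $T\xi$, so a model has a distribution. A {\em morphism} of models is a linear map $S:\X\to\X'$ with
\[
S\xi=\xi', \qquad S\X^{\circ}\subset \X'^{\circ}, \qquad ST_a = T'_aS \quad (a \in K).
\]
It sends $T_{a_1}\dots T_{a_n}\xi$ to $T'_{a_1}\dots T'_{a_n}\xi'$ and preserves the coefficient of the state vector. Hence {\em models related by a morphism have the same distribution}.

\num{1.3.} Let $(\X_t,T^t)_{t\in\Omega}$ be models. The free product of the spaces $\X_t$ is
\[
\X = \C\xi\oplus\X^\circ,\qquad
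\X^\circ = \bigoplus_{m\ge1}\ \bigoplus_{t_1\ne t_2\ne\dots\ne t_m} \X^{\circ}_{t_1}\otimes\dots\otimes\X^{\circ}_{t_m}.
\]
Let $\X(l,t)$ be the sum of $\C\xi$ and the summands with $t_1\ne t$, and $\X(r,t)$ the sum of $\C\xi$ and those with $t_m\ne t$. Concatenation of tensors, with the state vectors treated as empty tensors, gives identifications
\begin{equation}\label{eq:fact}
\X_t\otimes\X(l,t) \;=\; \X \;=\; \X(r,t)\otimes\X_t.
\end{equation}
Define $\tilde T^t_a$ on $\X$ as $T^t_a\otimes 1$ in the first factorization if $a\in I$, and as $1\otimes T^t_a$ in the second if $a\in J$. On the subspace $\X_t = \C\xi \oplus \X_t^\circ$ of $\X$ it acts as $T^t_a$, so $\tilde T^t$ and $T^t$ have the same distribution.

Two-faced families $(z^t)_{t\in\Omega}$ in $(\A,\varphi)$ are {\em bi-free} if, for some choice of models, the variables $z^t_a$ have the same joint moments as the operators $\tilde T^t_a$ (\cite{V14}, 2.6 and 2.17). The following lemma is \cite{V14}, 2.9, and we include the argument given there.

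\num{1.4. Lemma.} {\em The joint moments of the $\tilde T^t_a$ depend only on the distributions $\mu_t$ of the models. Thus the joint moments of bi-free families $z^t$ may be computed from any models with distributions $\mu_{z^t}$.}

\pf Let $\F_t$ be the model with space $\C\langle K\rangle = \C1\oplus\ker\mu_t$, on which every letter acts by left multiplication. Then $S_t(p) = p(T^t)\xi_t$ is a morphism $\F_t\to\X_t$. The maps $S_{t_1}\otimes\dots\otimes S_{t_m}$ define a map $S$ between the free products which respects state vectors and complements. In the factorizations \eqref{eq:fact} it has the forms $S_t\otimes S'$ and $S''\otimes S_t$, so it intertwines all the left and right operators. By 1.2 the joint moments are those computed from the $\F_t$, which depend only on the $\mu_t$.\qed

\section{Bi-free Cumulants}
\label{sec2}

\noindent
{\bf 2.1. Definition.} Let $\T = \C\langle e_w \mid w\in W\rangle$ be the free unital algebra with one generator for each word. Its state vector is $1$, and $\T^\circ$ is the span of the non-constant monomials. Given any function $\kappa: W\to\C$, put
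\[
x_w = e_w+\kappa(w)1
\]
and define operators $Z_a$ on $\T$ by $Z_a1 = x_a$ and
\begin{equation}\label{eq:model}
\begin{aligned}
Z_a(e_w\,y) &= (x_ae_w + x_{aw})\,y &&\text{if } a\in I,\\
Z_a(y\,e_w) &= y\,(e_wx_a + x_{aw}) &&\text{if } a\in J,
\end{aligned}
\end{equation}
for $w \in W$ and $y\in\T$. The word is $aw$ in both lines. We call $(\T,Z)$ the {\em canonical model} of $\kappa$ and denote its distribution by $m_\kappa$. Thus $m_\kappa(a_1\dots a_n)$ is the constant term of $Z_{a_1}\dots Z_{a_n}1$.

\num{2.2.} Take commuting indeterminates $X_u$, $u\in W$. For a polynomial $P$ in them and a function $f$ on $W$, let $P(f)$ be the value of $P$ at $X_u=f(u)$. We say that $P$ is {\em triangular at $w$} if $P-X_w$ is an integer linear combination of products $X_{w_{B_1}}\dots X_{w_{B_k}}$, where $\{B_1,\dots,B_k\}$ is a partition of $\{1,\dots,|w|\}$ with $k\ge2$.

\num{Lemma.} {\em The map $\kappa\mapsto m_\kappa$ is a bijection of $\C^W$ onto itself. There are polynomials $M_w$ and $R_w$, triangular at $w$, such that for all $\kappa$
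\[
m_\kappa(w) = M_w(\kappa), \qquad \kappa(w) = R_w(m_\kappa).
\]}

\pf Let $w=a_1\dots a_n$ and expand $Z_{a_1}\dots Z_{a_n}1$ by \eqref{eq:model}. At each step, $Z_a$ either introduces a new factor $e_a$ or $\kappa(a)$, or replaces a factor $e_u$ by $e_{au}$ or $\kappa(au)$. So each term is a product of factors $e_{w_B}$ or $\kappa(w_B)$, one for each block $B$ of a partition of $\{1,\dots,n\}$, and the list of terms does not depend on $\kappa$. A term has a single factor only if every step after the first is a replacement. This gives the terms $e_w$ and $\kappa(w)$, once each. Taking the constant term we obtain $M_w$.

Since $M_w - X_w$ involves only shorter words, for any $\mu\in\C^W$ the equations $M_w(\kappa)=\mu(w)$ have a unique solution. It is $\kappa(w)=R_w(\mu)$, where recursively
\[
R_w = X_w-(M_w-X_w)\big|_{X_u=R_u}.
\]
Subdividing the blocks of a partition gives a partition, so $R_w$ is triangular at $w$.\qed

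\num{2.3. Lemma.} {\em Let $(z^t)_{t\in\Omega}$ be bi-free, with $\mu_{z^t}=m_{\kappa_t}$, and let $\Lambda\subset\Omega$ be finite. Then $\sum_{t\in\Lambda}z^t$ has distribution $m_\kappa$, where $\kappa=\sum_{t\in\Lambda}\kappa_t$.}

\pf By Lemma 1.4 we may use the canonical models $(\T_t,Z^t)$ of the $\kappa_t$. Denote their generators by $e^t_w$ and put $x^t_w=e^t_w+\kappa_t(w)1$. The free product of the spaces $\T_t$ is the free algebra $\U$ on all the $e^t_w$: a monomial corresponds to the tensor product of its maximal runs with constant superscript. For $a\in I$ and $y \in \U$ we have
\[
\tilde Z^t_a1=x^t_a, \qquad \tilde Z^t_a(e^s_w\,y) = (x^t_ae^s_w+\delta_{st}\,x^t_{aw})\,y.
\]
Indeed, $Z^t_a$ is applied to the initial run with superscript $t$, which begins with $e_w^t$ if $s=t$ and is the empty run $1$ if $s\ne t$.

Let $(\T,Z)$ be the canonical model of $\kappa$, and let $\Delta:\T\to\U$ be the unital algebra homomorphism with $\Delta e_w=\sum_{t\in\Lambda}e^t_w$. Because $\kappa=\sum_{t \in \Lambda}\kappa_t$, we also have $\Delta x_w=\sum_{t\in\Lambda}x^t_w$. Hence $A_a=\sum_{t\in\Lambda}\tilde Z^t_a$ satisfies $A_a1=\Delta x_a$ and
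\begin{equation}\label{eq:diag}
A_a\Delta(e_wy)=\sum_{s,t\in\Lambda}(x^t_ae^s_w+\delta_{st}\,x^t_{aw})\,\Delta y=\Delta\big((x_ae_w+x_{aw})y\big).
\end{equation}
That is, $A_a\Delta=\Delta Z_a$. For $a\in J$ the computation is the same, with the products in $\T$ and $\U$ written in reverse order. Since $\Delta$ preserves constant terms, it is a morphism from $(\T,Z)$ to $(\U,A)$, and the two distributions agree.\qed

\num{2.4.} We can now prove Theorem 5.7 of \cite{V14}. A map $\alpha:\{1,\dots,n\}\to I\coprod J$ of that paper is here the word $w=\alpha(1)\dots\alpha(n)$. As there, equal subwords correspond to the same indeterminate.

\num{Theorem.} {\em For each $w\in W$ there is exactly one polynomial $R_w$ in the indeterminates $X_u$, $u$ a subword of $w$, such that
\begin{itemize}
\item[{\rm (i)}] $R_w-X_w$ involves only proper subwords of $w$;
\item[{\rm (ii)}] $R_w$ is homogeneous of weight $|w|$, where $X_u$ has weight $|u|$;
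\item[{\rm (iii)}] $R_w(\mu_{z'+z''})=R_w(\mu_{z'})+R_w(\mu_{z''})$ whenever $z',z''$ are bi-free.
\end{itemize}}

\pf The polynomial $R_w$ of Lemma 2.2 is triangular at $w$, which gives (i) and (ii). By that lemma we can write $\mu_{z'}=m_{\kappa'}$ and $\mu_{z''}=m_{\kappa''}$. By Lemma 2.3 both sides of (iii) then equal $\kappa'(w)+\kappa''(w)$.

Let $R$ be another such polynomial. Substituting $M_u$ for $X_u$ in $R$ gives a polynomial $P$ which satisfies (i) and (ii), with $P(\kappa)=R(m_\kappa)$. The free product of two copies of the canonical model of $\kappa$ carries a bi-free pair whose sum has distribution $m_{2\kappa}$. So (iii) gives $P(2\kappa)=2P(\kappa)$ for all $\kappa\in\C^W$, which forces $P$ to be a linear form. The only subword of length $|w|$ is $w$, and therefore $P=X_w$. Thus $R(m_\kappa)=R_w(m_\kappa)$ for all $\kappa$. Since $m_\kappa$ ranges over $\C^W$, we get $R=R_w$.\qed

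\num{2.5. Definition and Remark.} The numbers $\kappa_z(w)=R_w(\mu_z)$ are the {\em bi-free cumulants} of $z$. By Lemma 2.2 they may be prescribed arbitrarily, and the moments are recovered as $\mu_z(w)=M_w(\kappa_z)$. By Lemma 2.3 they are additive for any finite number of bi-free summands. From $Z_a 1 = x_a$ and $Z_aZ_b1=x_ax_b+x_{ab}$ (with $x_bx_a$ in place of $x_ax_b$ if $a\in J$) we read off
\begin{equation}\label{eq:low}
\kappa_z(a)=\varphi(z_a),\qquad \kappa_z(ab)=\varphi(z_az_b)-\varphi(z_a)\varphi(z_b).
\end{equation}

\section{The Central Limit Distributions and Theorem}
\label{sec3}

\noindent
{\bf 3.1.} A {\em bi-free central limit distribution} is one whose cumulants vanish on all words of length other than $2$. For a complex matrix $C=(C_{ab})_{a,b\in K}$, put $\kappa_C(ab)=C_{ab}$ and $\kappa_C(w)=0$ if $|w|\ne2$, and let $\gamma_C=m_{\kappa_C}$.

If $\Hi$ is a Hilbert space, with inner product linear in the first variable, $l(h)$ and $r(h)$ denote the left and right creation operators on the full Fock space $\C1\oplus\bigoplus_{n\ge1}\Hi^{\otimes n}$.

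\num{3.2. Theorem.} {\em The distribution $\gamma_C$ is the only bi-free central limit distribution with second moments $C_{ab}$. Given maps $h,h^*:K\to\Hi$, the family
\[
\begin{aligned}
z_a&=l(h(a))+l(h^*(a))^* &&(a\in I),\\
z_a&=r(h(a))+r(h^*(a))^* &&(a\in J)
\end{aligned}
\]
has vacuum distribution $\gamma_C$, where $C_{ab}=\langle h(b),h^*(a)\rangle$. If $K$ is finite, every $C$ is of this form.}

\pf The first assertion follows from 2.5. For the second, let $(\T,Z)$ be the canonical model of $\kappa_C$. Let $\Theta$ be the unital homomorphism from $\T$ to the tensor algebra of $\Hi$, viewed inside the Fock space, with $\Theta e_a=h(a)$ for $a\in K$ and $\Theta e_w=0$ for $|w|\ge2$. Then
\[
\Theta x_a=h(a),\qquad \Theta x_{aw}=\kappa_C(aw)1=\langle\Theta e_w,h^*(a)\rangle1.
\]
So $\Theta$ carries the two terms in \eqref{eq:model} to the creation and annihilation terms of $z_a$, and $\Theta Z_a1=z_a1$. Since $\Theta\T^\circ$ is orthogonal to the vacuum, $\Theta$ is a morphism. Finally, if $K$ is finite, take the $h(b)$ orthonormal and $h^*(a)=\sum_b\overline{C_{ab}}\,h(b)$.\qed

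\num{3.3. Theorem (Central Limit Theorem).} {\em Let $(z^t)_{t\ge1}$ be bi-free two-faced families in $(\A,\varphi)$. Assume that, for all $a,b\in K$ and $w\in W$,
\begin{itemize}
\item[{\rm (i)}] $\varphi(z^t_a)=0$ for every $t$;
\item[{\rm (ii)}] $\sup_t|\mu_{z^t}(w)|<\infty$;
\item[{\rm (iii)}] $N^{-1}\sum_{t\le N}\varphi(z^t_az^t_b)\to C_{ab}$ as $N\to\infty$.
\end{itemize}
Then $S_N=N^{-1/2}\sum_{t\le N}z^t$ satisfies $\mu_{S_N}(p)\to\gamma_C(p)$ for every $p\in\C\langle K\rangle$.}

\pf The deduction from cumulants is the usual one, as in \cite{V14}. Homogeneity and additivity give
\[
\kappa_{S_N}(w)=N^{-|w|/2}\sum_{t\le N}\kappa_{z^t}(w).
\]
By \eqref{eq:low}, (i) and (iii), this is $0$ if $|w|=1$ and tends to $C_{ab}$ if $w=ab$. By (ii), $\kappa_{z^t}(w)=R_w(\mu_{z^t})$ is bounded in $t$, so $\kappa_{S_N}(w) \to 0$ if $|w|\ge3$. Thus $\kappa_{S_N}\to\kappa_C$ pointwise, and
\[
\mu_{S_N}(w)=M_w(\kappa_{S_N})\longrightarrow M_w(\kappa_C)=\gamma_C(w)
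\]
for every word $w$.\qed

\num{3.4. Remark.} The hermitian and $*$-distribution cases (\cite{V14}, 7.6 and 7.8) can be treated together. Let $a\mapsto\bar a$ be an involution of $K$ preserving $I$ and $J$, possibly the identity, and give $\C\langle K\rangle$ the $*$-structure $a^*=\bar a$. Then {\em $\gamma_C$ is positive iff the matrix $(C_{\bar ab})_{a,b \in K}$ is positive semidefinite}. Necessity follows by evaluating $\gamma_C(p^*p)$ for linear $p$. For sufficiency we may assume $K$ finite, since a polynomial involves finitely many letters. Write $C_{\bar ab}=\langle h(b),h(a)\rangle$ and take $h^*(a)=h(\bar a)$ in Theorem 3.2. Then $z_a^*=z_{\bar a}$, so $\gamma_C(p^*p)=\|p(z)1\|^2\ge0$.

\section{Mixed Cumulants and Bi-non-crossing Partitions}
\label{sec4}

\noindent
{\bf 4.1.} The two propositions below recover the main theorem of \cite{CNS}: bi-freeness is equivalent to the vanishing of the mixed $(\ell,r)$-cumulants of \cite{MN}. The first is a standard consequence of additivity. The second identifies our cumulants with those of \cite{MN}.

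\num{4.2. Proposition.} {\em Given two-faced families $(z^t)_{t\in\Omega}$ in $(\A,\varphi)$, let $z=(z^t_a)$ be the combined family, with left letters $I\times\Omega$ and right letters $J\times\Omega$. The $z^t$ are bi-free iff $\kappa_z(w)=0$ for every word $w$ in which at least two elements of $\Omega$ occur.}

\pf Suppose the $z^t$ are bi-free. Define families $y^t$ indexed by $K\times\Omega$ by $y^t_{(a,s)}=\delta_{st}z^t_a$. They are bi-free, as one sees by adjoining zero operators to the models. Let $\Lambda$ be the set of elements of $\Omega$ occurring in $w$. The families $z$ and $\sum_{t\in\Lambda}y^t$ agree at the letters of $w$, so $\kappa_z(w)=\sum_{t\in\Lambda}R_w(\mu_{y^t})$. If $|\Lambda|\ge2$, each $y^t$ vanishes at some letter of $w$. By triangularity every monomial of $R_w$ then vanishes at $\mu_{y^t}$.

Conversely, suppose the mixed cumulants of $z$ vanish. The free product of canonical models gives bi-free families with the distributions $\mu_{z^t}$. By the first part their combined family has the same cumulants as $z$, and hence the same moments.\qed

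\num{4.3.} For $w=a_1\dots a_n$, order $\{1,\dots,n\}$ by listing the positions of left letters increasingly and then those of right letters decreasingly. Let $BNC(w)$ be the set of partitions which are non-crossing for this order $\prec$.

\num{Proposition.} {\em We have $M_w=\sum_{\pi\in BNC(w)}\prod_{B\in\pi}X_{w_B}$.}

\pf Call a block {\em inner} if it lies between two points of another block in the order $\prec$, and {\em outer} otherwise. We claim that
\[
Z_{a_1}\dots Z_{a_n}1=\sum_{\pi\in BNC(w)}\Big(\prod_{B\text{ inner}}\kappa(w_B)\Big)\,x_{w_{B_1}}\dots x_{w_{B_r}},
\]
where $B_1\prec\dots\prec B_r$ are the outer blocks of $\pi$. The proposition follows on taking constant terms.

The claim is clear for $n=1$. For the induction step let $a=a_1\in I$; the case $a\in J$ is the mirror image. The operator $Dy=Z_ay-x_ay$ satisfies $D1=0$ and $D(x_uy)=x_{au}y+\kappa(u)Dy$. Hence
\[
\begin{aligned}
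Z_a(x_{u_1}\dots x_{u_r})&=x_ax_{u_1}\dots x_{u_r}\\
&\quad+\sum_{j=1}^r\kappa(u_1)\dots\kappa(u_{j-1})\,x_{au_j}x_{u_{j+1}}\dots x_{u_r}.
\end{aligned}
\]
Position $1$ is least for $\prec$. So each $\pi \in BNC(w)$ arises in exactly one way from a $\prec$-non-crossing partition of $\{2,\dots,n\}$, by adding the block $\{1\}$ or by adjoining $1$ to an outer block $B_j$. In the latter case the blocks that become inner are exactly $B_1,\dots,B_{j-1}$. These alternatives match the terms of the last formula.\qed

\begin{thebibliography}{99}

\bibitem{A} M. Anshelevich, {\em Appell polynomials and their relatives}, arXiv:math/0311043.

\bibitem{CNS} I. Charlesworth, B. Nelson and P. Skoufranis, {\em On two-faced families of non-commutative random variables}, Canad. J. Math. {\bf 67} (2015), 1290--1325; arXiv:1403.4907.

\bibitem{G} M. Gao, {\em Two-faced families of non-commutative random variables having bi-free infinitely divisible distributions}, arXiv:1507.08270.

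\bibitem{GSS} P. Glockner, M. Sch\"urmann and R. Speicher, {\em Realization of free white noises}, Arch. Math. {\bf 58} (1992), 407--416.

\bibitem{GHM} Y. Gu, H.-W. Huang and J. A. Mingo, {\em An analogue of the L\'evy--Hin\v{c}in formula for bi-free infinitely divisible distributions}, arXiv:1501.05369.

\bibitem{HS} T. Hasebe and H. Saigo, {\em Joint cumulants for natural independence}, Electron. Commun. Probab. {\bf 16} (2011), 491--506.

\bibitem{L} F. Lehner, {\em Cumulants in noncommutative probability theory I. Noncommutative exchangeability systems}, Math. Z. {\bf 248} (2004), 67--100.

\bibitem{MS} S. Manzel and M. Sch\"urmann, {\em Non-commutative stochastic independence and cumulants}, arXiv:1601.06779.

\bibitem{MN} M. Mastnak and A. Nica, {\em Double-ended queues and joint moments of left-right canonical operators on full Fock space}, Internat. J. Math. {\bf 26} (2015), 1550016; arXiv:1312.0269.

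\bibitem{N} A. Nica, {\em $R$-transforms of free joint distributions and non-crossing partitions}, J. Funct. Anal. {\bf 135} (1996), 271--296.

\bibitem{V86} D.-V. Voiculescu, {\em Addition of certain non-commuting random variables}, J. Funct. Anal. {\bf 66} (1986), 323--346.

\bibitem{V14} D.-V. Voiculescu, {\em Free probability for pairs of faces I}, Comm. Math. Phys. {\bf 332} (2014), 955--980; arXiv:1306.6082.

\end{thebibliography}

\end{document}
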